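\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\rr}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\hc}{\hat c}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Zero}{Zero}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The equivariant Euler class]{A short proof of the L\"uck--Rosenberg
formula for the equivariant $K$-homology Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable discrete group $G$ act smoothly, properly and cocompactly on a
manifold $M$ without boundary. L\"uck and Rosenberg proved that the class of
the Euler operator in $KO_0^G(M)$ is the image of the universal equivariant
Euler characteristic. We give a short proof. An explicit norm-continuous path
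of bounded operators splits the Euler class into a degenerate part and one
Fredholm operator for each simplex of an equivariant triangulation. The Fourier
transform then gives the index of each of these operators. The argument uses no
spectral asymptotics, Kasparov products, duality or fixed point theorems.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Background and statements of results}

Throughout, $G$ is a countable discrete group acting smoothly, properly and
cocompactly on a manifold $M$ without boundary. Choose an invariant Riemannian
metric, which is automatically complete. Let $D$ be the closure of $d+d^*$ on
the space $L^2\Omega^*(M)$ of real forms, graded by the parity of the degree.
The bounded operator $F=D(1+D^2)^{-1/2}$ represents the \emph{equivariant Euler
class}
\[
\Eul^G(M)\ \in\ KO_0^G(M)=KKO^G(C_0(M),\rr).
\]

The simplest elements of this group are carried by orbits. Let $z\in M$, and let
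$E$ be a finite-dimensional orthogonal representation of the finite group $G_z$.
The $\ell^2$-sections of the bundle $G\times_{G_z}E$ over $Gz$, with $C_0(M)$
acting by multiplication and with the zero operator, define a class $z_*[E]$.
This gives a homomorphism $z_*\colon R_\rr(G_z)\to KO_0^G(M)$ on the real
representation ring.

Let $U^G(M)$ be the free abelian group on the $G$-orbits $[H,C]$ of pairs
consisting of a subgroup $H\subseteq G$ and a component $C$ of $M^H$. The
\emph{universal equivariant Euler characteristic}
\[
\chi^G(M)\ \in\ U^G(M)
\]
has coefficient $\chi\bigl(W\!H_C\backslash(C,C\cap M^{>H})\bigr)$ at $[H,C]$.
Here $W\!H_C$ is the stabilizer of $C$ in the Weyl group $N\!H/H$, and $M^{>H}$
consists of the points whose isotropy group properly contains $H$. The
homomorphism
\[
e^G(M)\colon U^G(M)\to KO_0^G(M)
\]
takes $[H,C]$ to the class of $\ell^2(G/H)$ with the zero operator, where
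$f\in C_0(M)$ acts as $gH\mapsto f(gx)$ for any chosen $x\in C$. In particular,
if $C_z$ is the component of $z$ in $M^{G_z}$, then $[G_z,C_z]$ goes to
$z_*[\rr]$. Our purpose is to give a short proof of \cite[Theorem 0.3]{LR}.

\begin{thm}[L\"uck--Rosenberg]\label{thm:main}
For all $G$ and $M$ as above,
\[
e^G(M)\bigl(\chi^G(M)\bigr)=\Eul^G(M)\qquad\text{in }KO_0^G(M).
\]
\end{thm}

The proof has an analytic step and a combinatorial step. Let $\Xi$ be a
\emph{continuous} invariant vector field with an isolated zero $z$. Use the
exponential map to identify a neighborhood of $z$ with a ball in $T_zM$. For a
$G_z$-invariant subspace $W\subseteq T_zM$, let $R_W$ be the linear map which is
$-1$ on $W$ and $+1$ on $W^\perp$. We say that $z$ has \emph{type $W$} if, on
small spheres about $z$, the field $\Xi$ is $G_z$-homotopic to $R_W$ as a map to
$T_zM\smallsetminus\{0\}$. Write $\det W$ for the top exterior power of $W$.

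\begin{thm}[Localization at the zeros]\label{thm:loc}
Let $\Xi$ be a continuous invariant vector field on $M$. Suppose that each zero
$z$ is isolated and has a type $W_z$. Then
\[
\Eul^G(M)=\sum_{Gz\in G\backslash\Zero(\Xi)}(-1)^{\dim W_z}\,z_*[\det W_z].
\]
\end{thm}

For the second step we write down, from an equivariant triangulation, a field
with one zero in each open simplex $\sigma$, whose type is the tangent space of
$\sigma$. The sum in Theorem \ref{thm:loc} then counts equivariant cells with
signs, and so it equals $e^G(M)(\chi^G(M))$ term by term.

The original proof \cite{LR} extends Rosenberg's treatment \cite{Ro} of the
trivial group. It follows Witten's deformation \cite{Wi} of $D$ as the parameter
tends to infinity. This calls for a spectral gap estimate, a continuous field of
Hilbert spaces whose fiber jumps at infinity, and uniform commutator estimates.
The passage from zeros to $\chi^G(M)$ then uses the equivariant Lefschetz
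theorem of \cite{LR2}. Emerson and Meyer \cite{EM1} gave a second proof, in a
framework that also covers non-discrete groups. They construct a Kasparov dual
from a triangulation, compare it with the dual coming from the Clifford bundle,
and show that all duals yield the same Euler characteristic. Orientation
characters like $\det W_z$ occur in their Lefschetz formula \cite{EM2}. Liu,
Wang, Wang and Xiang \cite{LWWX} treat the vector field formula in complex
$K$-homology for even-dimensional $M$. They confine the class to balls around
the zeros by a Witten deformation in the localization algebra, and evaluate the
pieces by Poincar\'e duality and Bott periodicity. Aligholi \cite{Al} likewise
uses Witten deformation to confine the non-equivariant Euler class of a
stratified space to contractible neighborhoods.

We keep the idea of localizing at the zeros of a vector field, but we perturb
$F$ instead of $D$. The perturbed operator \eqref{eq:T} is \emph{exactly} a
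bundle involution wherever the field has length one, so there is no limit to
take. It also makes sense for continuous fields. This is what lets us use the
field of a triangulation and dispense with the Lefschetz theorem and with
equivariant transversality.

The individual devices are classical. Formula \eqref{eq:T} is modeled on a
familiar expression for the Kasparov product \cite[\S18.10]{Bl}, although we use
nothing about products. It is an operator version of Atiyah's deformation of a
symbol by a vector field \cite{At}. Lemma \ref{lem:comm} is the argument of Baaj
and Julg \cite{BJ}, and \eqref{eq:bochner} is the flat case of Witten's formula
for the deformed Laplacian \cite{Wi}. The field \eqref{eq:whitney} is a variant
of the one due to Stiefel and Whitney; see \cite{HT}. Our contribution is the
way these are combined, including the observation that the local bounded
operator has an explicit kernel. Beyond elementary Fredholm theory and the facts
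that make $\Eul^G(M)$ well defined, the only result we quote is the equivariant
triangulation theorem, which is already the standard way to give $M$ the cell
structure needed for $\chi^G(M)$.

Here is the plan. The last section is not needed for the proof.

\smallskip
\begin{tabular}{ll}
\ref{sec:loc} & Localizing the bounded Euler operator\\
\ref{sec:tri} & The vector field of an equivariant triangulation\\
\ref{sec:ex} & Examples\\
 & References
\end{tabular}

\section{Localizing the bounded Euler operator}\label{sec:loc}

Write $\sim$ for equality modulo compact operators. Our Kasparov cycles
$(\cH,\pi,T)$ consist of a graded real Hilbert space with an orthogonal
$G$-action, an equivariant even representation $\pi$ of $C_0(M)$, and a bounded
odd self-adjoint invariant operator $T$ with
\[
[T,\pi(f)]\sim0,\qquad \pi(f)(T^2-1)\sim0\qquad(f\in C_0(M)).
\]
The following rules are immediate from the definition of $KO_0^G(M)$ by
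homotopy classes of cycles \cite{Ka}, \cite[\S20]{Bl}.
\begin{itemize}
\item[(K1)] The class is constant along a path of cycles in which $T$ and each
$\pi(f)$ vary norm-continuously.
\item[(K2)] One may replace $T$ by any bounded odd self-adjoint invariant $T'$
with $\pi(f)(T-T')\sim0$ for all $f$.
\item[(K3)] A \emph{degenerate} cycle, in which $T^2=1$ and $[T,\pi(f)]=0$,
represents zero.
\end{itemize}
By density, the conditions involving $f$ need only be checked for $f\in C_c(M)$.
As in \cite{LR,Ro}, we use the standard fact that $\Eul^G(M)$ does not depend on
the invariant metric.\footnote{Join two metrics by a segment and identify the
$L^2$-spaces by the canonical positive bundle maps. By ellipticity and
cocompactness, the operators $D$ then have the common domain $H^1$ and form a
norm-continuous path of operators $H^1\to L^2$. The bounded transforms of such a
path of self-adjoint operators are norm-continuous \cite[\S2]{Le}, so (K1)
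applies.}

Let $N$ be any complete Riemannian manifold; we shall need $M$ and Euclidean
space. Its operator $D$ is self-adjoint, the smooth forms of compact support are
a core, and $f(D\pm i)^{-1}$ is compact for $f\in C_0(N)$ by Rellich's lemma
\cite[Chapter 10]{HR}. (We complexify when using resolvents or the Fourier
transform.) Identify vectors with covectors and put
\[
c(v)=v\wedge{}-\iota_v,\qquad \hc(v)=v\wedge{}+\iota_v .
\]
The operator $\hc(v)$ is odd and self-adjoint, has square $|v|^2$, and
anticommutes with every $c(w)$. In a local orthonormal frame,
$D=\sum_jc(e_j)\nabla_{e_j}$.

\begin{lem}\label{lem:comm}
\textup{(a)} $[F,f]\sim0$ and $f(F^2-1)\sim0$ for $f\in C_0(N)$.

\textup{(b)} $F\hc(\xi)+\hc(\xi)F\sim0$ for every continuous vector field $\xi$
vanishing at infinity.

\textup{(c)} Suppose an open set $U\subseteq N$ is identified isometrically with
an open subset of another complete manifold $N'$, with operator $F'$. Then
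$fFf\sim fF'f$ on $L^2\Omega^*(U)$ for $f\in C_0(U)$.
\end{lem}

\begin{proof}
The operator $f(F^2-1)=-f(1+D^2)^{-1}$ is compact by Rellich's lemma. For the
rest we may take $f$ and $\xi$ smooth and compactly supported, with $f$
supported in $U$ in case (c). Let $(D_0,D_1,a)$ be $(D,D,f)$ in case (a),
$(-D,D,\hc(\xi))$ in case (b), and $(D,D',f)$ in case (c), where $f$ now maps
forms on $N$ to forms on $N'$. In each case $b=D_1a-aD_0$ has order zero and
compact support, and $a$ maps $\dom D_0$ into $\dom D_1$. Hence for
$\zeta=\pm i\sqrt{1+t^2}$ the operator
\[
(D_1+\zeta)^{-1}a-a(D_0+\zeta)^{-1}=-(D_1+\zeta)^{-1}\,b\,(D_0+\zeta)^{-1}
\]
is compact, with norm at most $\|b\|/(1+t^2)$. The strongly convergent integral
\[
F_j:=D_j(1+D_j^2)^{-1/2}
=\frac1\pi\int_0^\infty\sum_\pm\bigl(D_j\pm i\sqrt{1+t^2}\bigr)^{-1}\,dt
\]
therefore gives $F_1a\sim aF_0$. This proves (a) and (b). In case (c) it gives
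$fF'f\sim f^2F\sim fFf$.
\end{proof}

For a continuous vector field $\xi$ on $N$ with $|\xi|\le1$, define
\begin{equation}\label{eq:T}
T(\xi)=\hc(\xi)+\rho F\rho,\qquad \rho=(1-|\xi|^2)^{1/4}.
\end{equation}
This operator is odd and self-adjoint. It depends norm-continuously on $\xi$,
for the supremum norm on vector fields, and $T(0)=F$.

\begin{lem}\label{lem:cycle}
For $f\in C_0(N)$ we have $[T(\xi),f]\sim0$ and $f(T(\xi)^2-1)\sim0$. If
$|\xi|\to1$ at infinity, then $T(\xi)^2\sim1$, so $T(\xi)$ is Fredholm.
\end{lem}

\begin{proof}
The commutator equals $\rho[F,f]\rho$, which is compact. Since
$\hc(\xi)^2=1-\rho^4$,
\[
T(\xi)^2-1=\rho S\rho,\qquad S=\hc(\xi)F+F\hc(\xi)+F\rho^2F-\rho^2 .
\]
By Lemma \ref{lem:comm},
$fS\sim\hc(f\xi)F+F\hc(f\xi)+f\rho^2(F^2-1)\sim0$ for every $f\in C_0(N)$. If
$|\xi|\to1$ at infinity, we may take $f=\rho$.
\end{proof}

An odd self-adjoint Fredholm operator $T$ commuting with a finite group $H$ has
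the index $\ind T=[(\ker T)^{\mathrm{even}}]-[(\ker T)^{\mathrm{odd}}]$ in
$R_\rr(H)$. By the usual theory on each isotypic component, the index is
unchanged by norm-continuous paths and compact perturbations within this class
of operators.

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The zero set is closed and discrete, so it consists of finitely many orbits.
Choose a small ball about one zero in each orbit. By properness we may assume
that the translates of these balls are disjoint and form a locally finite
family. Inserting the given homotopies in annuli, we change $\Xi$ inside the
balls, equivariantly and without new zeros, so that $\Xi(x)=R_{W_z}x$ near each
$z$. Rescale the charts so that this holds on the closure of the open unit ball
$B_z$. Using an invariant partition of unity, pass to an invariant metric which
is Euclidean on each $\overline{B_z}$.

Put $\xi=\Xi$ on the balls $B_z$ and $\xi=\Xi/|\Xi|$ elsewhere. This field is
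continuous and invariant, with $|\xi|\le1$. By Lemma \ref{lem:cycle} and (K1),
the path $T(s\xi)$, $0\le s\le1$, shows that $T(\xi)$ represents $\Eul^G(M)$.

\smallskip
\emph{Splitting the operator.} We have $\rho=\sum_z\rho_z$ with
$\rho_z\in C_0(B_z)$. Set
\[
T'=\hc(\xi)+\sum_z\rho_zF\rho_z ,
\]
where the sum is an orthogonal direct sum. For $f\in C_c(M)$,
\[
f\,(T(\xi)-T')=\sum_zf\rho_zF(\rho-\rho_z)=\sum_zf\,[\rho_z,F]\,(\rho-\rho_z)
\]
is a finite sum of compact operators. So $T'$ also represents $\Eul^G(M)$, by
(K2). Both $T'$ and $C_0(M)$ preserve the summands of
\[
L^2\Omega^*(M)=L^2\Omega^*\Bigl(M\smallsetminus\bigcup_zB_z\Bigr)\oplus
\bigoplus_z\cH_z,\qquad \cH_z=L^2\Omega^*(B_z).
\]
On the first summand $T'=\hc(\xi)$ and $|\xi|=1$. That summand is degenerate,
and we discard it. Let $T_z$ be the restriction of $T'$ to $\cH_z$. Every
continuous function on $\overline{B_z}$ extends to an element of $C_c(M)$. Hence
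$T_z^2\sim1$, and $T_z$ commutes with $C(\overline{B_z})$ modulo compact
operators.

\smallskip
\emph{Contracting the balls.} For $0\le s\le1$, let $\pi_s(f)$ act on $\cH_z$ as
multiplication by $x\mapsto f(sx)$. If $f\in C_c(M)$, then $\pi_s(f)$ is zero
outside a fixed finite set of summands and is norm-continuous in $s$. Thus
$(\bigoplus\cH_z,\pi_s,\bigoplus T_z)$ is a path of cycles, and by (K1) we may
use $\pi_0$. Now $f$ acts on $\cH_z$ as the scalar $f(z)$.

Since $T_z^2\sim1$, the kernel of $T_z$ is finite-dimensional and
$T_z\sim\sign(T_z)$, where $\sign(0)=0$. By (K2) we may replace each $T_z$ by
$\sign(T_z)$. The resulting cycle is degenerate on the orthogonal complement of
the kernels. What remains is $(\bigoplus\ker T_z,\pi_0,0)$. By the definition of
$z_*$, this says that
\begin{equation}\label{eq:sum}
\Eul^G(M)=\sum_{Gz\in G\backslash\Zero(\Xi)}z_*(\ind T_z).
\end{equation}

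\smallskip
\emph{Passing to Euclidean space.} Fix $z$. Let $V$ be the Euclidean
$G_z$-space with unit ball $B_z$, and write $W=W_z$ and $R=R_W$. On $V$ consider
the fields
\[
\xi_0(x)=\frac{Rx}{\max(1,|x|)},\qquad \xi_1(x)=\frac{Rx}{h(x)},
\qquad\text{where } h(x)=\sqrt{1+|x|^2}.
\]
By Lemma \ref{lem:comm}(c), the operator $T(\xi_0)$ on $L^2\Omega^*(V)$ is the
direct sum of a compact perturbation of $T_z$ and an involution. Every field on
the segment from $\xi_0$ to $\xi_1$ has length at most $1$, tending to $1$ at
infinity. So Lemma \ref{lem:cycle} gives
\[
\ind T_z=\ind T(\xi_0)=\ind T(\xi_1).
\]
By the next lemma this index is $(-1)^{\dim W}[\det W]$, and the theorem follows
from \eqref{eq:sum}.
\end{proof}

\begin{lem}\label{lem:kernel}
The kernel of $T(\xi_1)$ lies in degree $\dim W$ and is $G_z$-isomorphic to
$\det W$.
\end{lem}

\begin{proof}
For $\xi_1$ we have $\rho=h^{-1/2}$, and therefore
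\[
T(\xi_1)=h^{-1/2}\bigl(\hc(Rx)+F\bigr)h^{-1/2}.
\]
An $L^2$-solution of $(\hc(Rx)+F)v=0$ satisfies $|x|v\in L^2$, because $F$ is
bounded. Hence $u\mapsto h^{-1/2}u$ identifies $\ker T(\xi_1)$ with the kernel
of $\hc(Rx)+F$ on $\{v\mid hv\in L^2\}$.

Choose an orthonormal basis with $Re_j=\varepsilon_je_j$, where
$\varepsilon_j=\pm1$. The Fourier transform is equivariant, preserves the degree
of forms, and carries $\{v\mid hv\in L^2\}$ onto the Sobolev space $H^1$. It
turns $x_j$ into $i\partial_j$, and $F$ into multiplication by
$i\,c(x)/h=i\sum_jc(e_j)\,\partial_jh$. So it turns $\hc(Rx)+F$ into $iP$, where
\[
P=\sum_j\bigl(\varepsilon_j\hc(e_j)\,\partial_j+c(e_j)\,(\partial_jh)\bigr).
\]
Put $a_j=\iota_{e_j}$ if $\varepsilon_j=1$, and $a_j=-e_j\wedge{}$ if
$\varepsilon_j=-1$. Put $Z_j=\partial_j+(\partial_jh)=e^{-h}\partial_je^{h}$.
Then $P=Q-Q^*$ with $Q=\sum_ja_j^*Z_j$. The $Z_j$ commute and the $a_j^*$
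anticommute, so $Q^2=0$ and $P^*P=Q^*Q+QQ^*$. The relations
$a_j^*a_k+a_ka_j^*=\delta_{jk}$ and $[Z_j,Z_k^*]=2\,\partial_j\partial_kh$ now
give
\begin{equation}\label{eq:bochner}
\|Pw\|^2=\sum_j\|Z_jw\|^2
+2\int_V\sum_{j,k}(\partial_j\partial_kh)\,\langle a_kw,a_jw\rangle\,dx
\end{equation}
for smooth $w$ of compact support. The first and second derivatives of $h$ are
bounded, so \eqref{eq:bochner} holds for all $w\in H^1$.

The Hessian of $h$ is positive definite everywhere. Thus $Pw=0$ if and only if
$Z_jw=0$ and $a_jw=0$ for all $j$. The first condition says that
$w=e^{-h}\omega$ for a constant form $\omega$, and every such $w$ lies in $H^1$.
The second says that $\omega$ belongs to the complexification of the line
$\det W\subseteq\Lambda^*V$. So the real kernel of $T(\xi_1)$ is a line with the
same degree and character as $\det W$.
\end{proof}

\section{The vector field of an equivariant triangulation}\label{sec:tri}

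We use the triangulation theorem in the following form. See \cite{Il1} for
finite groups and \cite{Il2} for proper actions.

\begin{thm}[Illman]
If a discrete group $G$ acts smoothly and properly on a manifold $M$, there are
a simplicial complex $K$ with a simplicial $G$-action and a $G$-homeomorphism
$|K|\to M$ which is a smooth embedding on each closed simplex.
\end{thm}

Identify $|K|$ with $M$. The complex is locally finite, and by cocompactness it
has finitely many orbits of simplices. After one barycentric subdivision we may
assume that the stabilizer $G_\sigma$ of each simplex $\sigma$ fixes it
pointwise. Then $G_\sigma$ is the isotropy group of every interior point of
$\sigma$, and in particular of the barycenter $b_\sigma$.

Let $K'$ be the barycentric subdivision of this $K$. A simplex $\Delta$ of $K'$
has vertices $b_0,\dots,b_m$, the barycenters of a chain
$\sigma_0\subsetneq\dots\subsetneq\sigma_m$ in $K$. In barycentric coordinates
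$\lambda_0,\dots,\lambda_m$ define
\begin{equation}\label{eq:whitney}
\Xi=\sum_{i<j}\lambda_i\lambda_j\,(b_j-b_i),
\end{equation}
where $b_j-b_i$ is a constant field on the affine simplex, carried into $TM$ by
the smooth embedding of $\Delta$. On a face of $\Delta$ this restricts to the
formula for that face. So $\Xi$ is a continuous invariant vector field on $M$.

\begin{lem}\label{lem:whitney}
The zeros of $\Xi$ are the barycenters $z=b_\sigma$ of the simplices of $K$, and
$z$ has type $T_z\sigma$.
\end{lem}

\begin{proof}
Clearly $\Xi$ vanishes at the vertices of $\Delta$. The derivative of
$\sum_jj\lambda_j$ along $\Xi$ is $\sum_{i<j}(j-i)\lambda_i\lambda_j$, which is
positive at all other points of $\Delta$.

Fix $z=b_\sigma$, and put $k=\dim\sigma$ and $W=T_z\sigma$. The finitely many
top-dimensional simplices $\Delta$ of $K'$ containing $z$ cover a neighborhood
of $z$. In such a simplex $\dim\sigma_j=j$, so $z=b_k$. The vectors $b_j-b_k$
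with $j\ne k$ form a basis of $T_zM$, and those with $j<k$ span $W$. Up to
quadratic terms in the coordinates $\lambda_j$, $j\ne k$, formula
\eqref{eq:whitney} reads
\[
-\sum_{j<k}\lambda_j(b_j-b_k)+\sum_{j>k}\lambda_j(b_j-b_k).
\]
In the exponential chart we therefore have $\Xi(x)=L_\Delta x+O(|x|^2)$ on
$\Delta$, where the linear map $L_\Delta$ is $-1$ on $W$ and induces $+1$ on
$T_zM/W$.

The map $R_W$ has the same two properties. Hence so does $(1-s)L_\Delta+sR_W$
for $0\le s\le1$, and all these maps are invertible. By compactness there is
$\delta>0$ such that
\[
|(1-s)\Xi(x)+sR_Wx|\ \ge\ \delta|x|-O(|x|^2),
\]
uniformly in $s$ and $\Delta$. On small spheres the linear homotopy from $\Xi$
to $R_W$ thus avoids zero, and it is $G_z$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cells of the pair $W\!H_C\backslash(C,C\cap M^{>H})$ are the $W\!H_C$-orbits
of open simplices in $C$ with isotropy group exactly $H$. An element of $G$
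carrying one such simplex to another normalizes $H$ and preserves $C$. So these
cells correspond bijectively to the orbits $G\sigma$ with
$[G_\sigma,C_{b_\sigma}]=[H,C]$, and
\[
\chi^G(M)=\sum_{G\sigma}(-1)^{\dim\sigma}\,[G_\sigma,C_{b_\sigma}].
\]
Since $G_\sigma$ fixes $\sigma$ pointwise, it acts trivially on
$\det T_{b_\sigma}\sigma$. Theorem \ref{thm:loc} and Lemma \ref{lem:whitney}
give
\[
\Eul^G(M)=\sum_{G\sigma}(-1)^{\dim\sigma}\,(b_\sigma)_*[\rr]
=e^G(M)\bigl(\chi^G(M)\bigr).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Canonically transverse fields}
Let $\Xi$ be a smooth invariant field with nondegenerate zeros. Suppose that at
each zero $z$ the linearization is the identity on the orthogonal complement of
$(T_zM)^{G_z}$. Let $s(\Xi,z)$ be the sign of its determinant on $(T_zM)^{G_z}$.
On that subspace the linearization can be joined through invertible maps to the
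identity if the sign is $+1$, and to a hyperplane reflection if it is $-1$.
Accordingly the type of $z$ is the zero subspace or a trivial line. Theorem
\ref{thm:loc} gives
\[
\Eul^G(M)=\sum_{Gz\in G\backslash\Zero(\Xi)}s(\Xi,z)\,z_*[\rr],
\]
which is \cite[Theorem 0.5]{LR}.

\subsection{Representation spheres}
Let $G$ be finite, let $E$ be an orthogonal representation, and let
$M=S(\rr\oplus E)$. The gradient of the height function vanishes at the two
poles. The minimum $x_-$ has type $0$ and the maximum $x_+$ has type $E$, so
\[
\Eul^G(M)=(x_-)_*[\rr]+(-1)^{\dim E}(x_+)_*[\det E].
\]
Take $G=S_3$, and let $E$ be the sum of the sign representation and the
two-dimensional irreducible representation. Then $\det E$ is trivial. Thus the
Euler class of order two found in \cite[\S4.2]{LR} is the difference
$(x_-)_*[\rr]-(x_+)_*[\rr]$ of the two fixed points.

\end{document}
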